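\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\SCL}{\texttt{SCL}}
\newcommand{\fr}[1]{\texttt{#1}}

\begin{document}

\title{SHACL Undecidability without Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{Shapes Constraint Language (SHACL)} expresses conditions that an RDF
graph has to meet. Pareti, Konstantinidis, Mogavero and Norman modelled it by a
logic called \SCL\ and proved satisfiability undecidable for five fragments, by
forcing a grid in each of them. We give a simpler proof, by one reduction from
the word problem for semigroups. Each fragment can state in a single line an
equation $ab=c$ between binary relations. A model then yields a semigroup of
relations, and a semigroup yields a model, its Cayley graph. The argument uses
fewer language features than the original, covers finite satisfiability, and is
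given in full, starting from Turing machines.
\end{abstract}

\section{Introduction}

SHACL~\cite{shacl} is the W3C language for stating constraints on RDF graphs.
Two basic questions about a set of constraints are whether any graph meets it
(\emph{satisfiability}) and whether it implies another set
(\emph{containment}). Pareti et al.~\cite{pkmn} translated non-recursive SHACL
into the logic \SCL\ and showed that both questions are undecidable. The theorem
behind this~\cite[Thm.~10]{pkmn} states that satisfiability is undecidable for
the fragments \fr{SO}, \fr{SAC}, \fr{SEC}, \fr{SEO'} and \fr{SZAE}, whose names
list the language features they allow.

Their proof is a reduction from the domino problem~\cite{berger}. Each of the
five fragments has its own formula for closing the squares of a grid. For
\fr{SZAE}, which cannot count, the diagonal of a square is made functional by
means of four further relations, four auxiliary formulas and an argument by
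contradiction. The journal version~\cite{pkm} uses the domino problem and also
subsumption with role-value maps, the description logic counterpart of path
equality, which Schmidt-Schau\ss~\cite{ss} proved undecidable.
Oudshoorn~\cite{oud} draws on description logics to refine the decidability
boundary, over both finite and unrestricted models. Tilings are used again for
containment of recursive SHACL in~\cite{oos}.

In this paper we start from semigroups instead. Reading letters as edge labels
and equations as path constraints is a classical idea. It
underlies~\cite{ss}, and the reductions closest to ours are those of Baader et
al.~\cite{bbnns} for feature logics and of Buneman, Fan and Weinstein~\cite{bfw}
for path constraints. Our contribution is to show that, for equations of the
form $ab=c$, this idea settles all five fragments at once, including the two
that lack path equality. There are no tiles to encode and no grid to recover
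from a model. No relation has to be proved functional, because arbitrary binary
relations already compose associatively.

The reduction works in the fragments \fr{SE}, \fr{SAC} and \fr{SO'}, and each of
the five contains one of these. It also works over finite models. What we offer
is the proof, and we claim no priority for these sharpenings. The appendix gives
the short proof of the form of the word problem that we need, so the only result
taken on trust is a textbook fact about Turing machines.

\section{Background and Problem Definition}

A graph is viewed as a first-order structure with one binary relation per edge
label, and $R^-(x,y)$ stands for $R(y,x)$. We recall from~\cite{pkmn} only the
part of \SCL\ that we use.

\begin{definition}
Let $\mathtt{k}$ range over constants, $R$ over relation names, and $R^\pm$ over
relation names and their inverses. The sentences $\varphi$, one-variable
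formulas $\psi(x)$ and paths $\pi(x,y)$ of \SCL\ include the following:
\begin{align*}
\varphi :={}& \psi(\mathtt{k})
   \mid \forall x,y\,.\,R^\pm(x,y)\to\psi(x)
   \mid \varphi\wedge\varphi;\\
\psi(x) :={}& \top \mid x=\mathtt{k} \mid \neg\psi(x)
   \mid \psi(x)\wedge\psi(x)
   \mid \exists y\,.\,\pi(x,y)\wedge\psi(y) \mid{}\\
 & \forall y\,.\,\pi(x,y)\leftrightarrow R(x,y)\ [\fr{E}]
   \mid \exists^{\geq n}y\,.\,\pi(x,y)\wedge\psi(y)\ [\fr{C}] \mid{}\\
 & \forall y,z\,.\,\pi(x,y)\wedge R(x,z)\to y\leq z\ [\fr{O'}];\\
\pi(x,y) :={}& R^\pm(x,y)
   \mid \exists z\,.\,\pi(x,z)\wedge\pi(z,y)\ [\fr{S}]
   \mid \pi(x,y)\vee\pi(x,y)\ [\fr{A}].
\end{align*}
\end{definition}

Unlabelled constructs belong to every fragment, and a labelled one belongs to
the fragments whose name contains its label. The feature \fr{O} extends \fr{O'}
with reversed comparisons, and \fr{Z} adds zero-or-one paths. We need neither
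extension. In~\cite{pkmn}, the relation $\leq$ is interpreted as a disjoint
union of total orders. We use only that it is antisymmetric, and that it is
reflexive on the integers. A sentence is \emph{(finitely) satisfiable} if it has
a (finite) model, and it is \emph{contained} in a second sentence if all its
models satisfy the second.

We omit conjuncts $\top$ and use the following notation.
\begin{enumerate}
\item $\pi(x,\mathtt{k})$ abbreviates
  $\exists y\,.\,\pi(x,y)\wedge y=\mathtt{k}$, and
  $\forall y\,.\,\pi(x,y)\to\psi(y)$ abbreviates
  $\neg\exists y\,.\,\pi(x,y)\wedge\neg\psi(y)$.
\item Sequence paths are written by juxtaposition. For example, $a^-c\,(x,y)$ is
  the path $\exists z\,.\,a^-(x,z)\wedge c(z,y)$.
\item In a given structure, $\pi[x]$ is the set of all $y$ such that $\pi(x,y)$.
\item $(\pi\preceq R)(x)$ is the \fr{O'} formula above. It says that $y\leq z$
  for all $y\in\pi[x]$ and $z\in R[x]$.
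\end{enumerate}

We now define the problem from which we reduce.

\begin{definition}
A \emph{triangular system} $P$ consists of a finite alphabet $\Sigma$, two
letters $s,f\in\Sigma$, and a finite set $T$ of equations $ab=c$ with
$a,b,c\in\Sigma$. A \emph{separating semigroup} for $P$ is a semigroup with an
element $\bar a$ for each $a\in\Sigma$, such that $\bar a\bar b=\bar c$ for
every equation $ab=c$ of $T$, and $\bar s\neq\bar f$.
\end{definition}

The next statement is the undecidability of the word problem, due to
Post~\cite{post} and Markov~\cite{markov}, and to Gurevich~\cite{gurevich} for
finite semigroups. It is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:word}
It is undecidable whether a triangular system has a separating semigroup. It is
also undecidable whether it has a finite one.
\end{theorem}

\section{A First Order Encoding of Equations}

An equation $ab=c$ asks that $ab[x]=c[x]$ at each node $x$. We give three
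versions of a formula $\gamma_{abc}(x)$ for this purpose, one per fragment:
\begin{align*}
&[\fr{SE}]  & \gamma_{abc}(x) &\doteq
   \forall y\,.\,ab(x,y)\leftrightarrow c(x,y);\\
&[\fr{SAC}] & \gamma_{abc}(x) &\doteq
   \neg\exists^{\geq2}y\,.\,(ab(x,y)\vee c(x,y));\\
&[\fr{SO'}] & \gamma_{abc}(x) &\doteq
   (ab\preceq c)(x)\wedge\forall y\,.\,\bigl(a(x,y)\to(a^-c\preceq b)(y)\bigr).
\end{align*}
The first two apply to a triangle the devices that~\cite{pkmn} applies to a
square. The third obtains equality from two opposite inequalities, as is done
there for \fr{SO}. Since \fr{O'} does not allow us to write $c\preceq ab$, we
state that comparison from the middle corner of the triangle.

\begin{lemma}\label{lem:eq}
Each version of $\gamma_{abc}$ has the following properties.
\begin{enumerate}
\item If $\gamma_{abc}(x)$ holds and $ab[x]$ and $c[x]$ are non-empty, then
  $ab[x]=c[x]$.
\item If $\leq$ is reflexive and $a,b,c$ are total functions with $ab[x]=c[x]$
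  for all $x$, then $\gamma_{abc}(x)$ holds for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the three versions in turn.
\begin{itemize}
\item \textbf{[\fr{SE}]} The formula says exactly that $ab[x]=c[x]$.
\item \textbf{[\fr{SAC}]} The formula says that $ab[x]\cup c[x]$ has at most one
  element. For non-empty sets, this means that they are the same singleton.
\item \textbf{[\fr{SO'}]} For (1), let $z\in ab[x]$ and $z'\in c[x]$, and choose
  $y$ with $a(x,y)$ and $b(y,z)$. The first conjunct gives $z\leq z'$. As
  $z'\in a^-c[y]$ and $z\in b[y]$, the second gives $z'\leq z$. Hence $z=z'$ for
  every such pair, and the two non-empty sets coincide. For (2), whenever
  $a(x',y)$ holds we have $c[x']=ab[x']=b[y]$. So $a^-c[y]$ is included in the
  singleton $b[y]$, just as $ab[x]$ is included in the singleton $c[x]$. Both
  conjuncts therefore only compare an element with itself. \qed
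\end{itemize}
\end{proof}

\section{\SCL\ Satisfiability}

It remains to require that every letter can always be followed, that the
equations hold along the way, and that $s$ and $f$ differ at a starting node.

\begin{theorem}\label{thm:main}
Satisfiability and finite satisfiability are undecidable for the fragments
\fr{SE}, \fr{SAC} and \fr{SO'} of \SCL. Hence they are undecidable for each of
\fr{SO}, \fr{SAC}, \fr{SEC}, \fr{SEO'} and \fr{SZAE}.
\end{theorem}

\begin{proof}
The second claim follows from the first, since \fr{SO} contains \fr{SO'}, while
\fr{SEC}, \fr{SEO'} and \fr{SZAE} contain \fr{SE}.

Fix one of the three fragments and its version of $\gamma_{abc}$. Given a
triangular system $P$, take its letters as relation names and the integers $0$
and $1$ as constants. The following sentence $\varphi$ belongs to the fragment:
\begin{align*}
\psi(x) &\doteq \bigwedge_{a\in\Sigma}\bigl(\exists y\,.\,a(x,y)\bigr)
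   \ \wedge\bigwedge_{(ab=c)\in T}\gamma_{abc}(x),\\
\varphi &\doteq s(0,1)\wedge\neg f(0,1)\wedge\psi(0)\wedge
   \bigwedge_{a\in\Sigma}\forall x,y\,.\,\bigl(a^-(x,y)\to\psi(x)\bigr).
\end{align*}
By Theorem~\ref{thm:word}, it suffices to show that $\varphi$ has a (finite)
model iff $P$ has a (finite) separating semigroup.

($\Rightarrow$) In a model of $\varphi$, let $X$ consist of $0$ and all nodes
with an incoming edge labelled in $\Sigma$. No such edge leaves $X$, and every
node of $X$ satisfies $\psi$. Thus, for $x\in X$ and an equation $ab=c$ of $T$,
the sets $ab[x]$ and $c[x]$ are non-empty, and they are equal by
Lemma~\ref{lem:eq}(1). Let $\bar a$ be the restriction of the relation $a$ to
$X$. In the semigroup of all binary relations on $X$ under composition, we have
just shown that $\bar a\bar b=\bar c$. Moreover, the pair $(0,1)$ lies in
$\bar s$ but not in $\bar f$. So this semigroup is separating, and it is finite
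if the model is.

($\Leftarrow$) Take a separating semigroup. We may assume that it is generated
by the elements $\bar a$, and so is countable. Adjoin a new identity element
$e$, and take the resulting set as the domain, with $a[x]=\{x\bar a\}$ for every
letter $a$. Identify the elements with distinct integers, in such a way that $e$
is $0$ and $\bar s$ is $1$, and let $\leq$ be the usual order. Every letter is a
total function, and for each equation $ab=c$ of $T$ we have
\[ ab[x]=\{x\bar a\bar b\}=\{x\bar c\}=c[x]. \]
By Lemma~\ref{lem:eq}(2), $\psi$ holds everywhere. Finally, $s[e]=\{\bar s\}$
and $f[e]=\{\bar f\}$ with $\bar f\neq\bar s$, which gives
$s(0,1)\wedge\neg f(0,1)$. So this structure is a model of $\varphi$, and it is
finite if the semigroup is. \qed
\end{proof}

Containment is undecidable for the same fragments, since $\varphi$ is
unsatisfiable iff it is contained in the sentence $\neg(0=0)$.

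The proof applies equally to the canonical models of~\cite{pkmn}, whose domain
consists of all RDF terms. In ($\Leftarrow$), the unused terms can be added as
isolated nodes without affecting $\varphi$. In ($\Rightarrow$), the set $X$ is
finite as soon as there are finitely many edges. For \fr{SE} and \fr{SAC}, which
do not mention the order, IRIs can replace the integers, so ordinary RDF graphs
suffice. For \fr{SO'}, literals have outgoing edges, so the result concerns
generalized RDF, as do the results on order in~\cite{pkmn}.

\section{Conclusion}

The five undecidability results of Pareti et al.\ have a common cause: each
fragment can force one relation to be the composition of two others. Equality,
counting over alternative paths, and order each achieve this with one short
formula. Once such a formula is available, satisfiability encodes the word
problem for semigroups, and finite satisfiability encodes the word problem for
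finite semigroups.

\appendix
\section{Additional Proof}\label{app}

We prove Theorem~\ref{thm:word} by Post's simulation of machines by
words~\cite{post}, arranged so that every rule is triangular.

Consider deterministic Turing machines that start in state $q_0$ on the first
cell of a blank one-way infinite tape, and never move off its left end. The
blank symbol is $\sqcup$. For a state $q$ and a tape symbol $a$, the instruction
$\delta(q,a)$ is \emph{accept}, \emph{reject}, or a triple $(p,b,D)$, meaning
``enter state $p$, write $b$, and move in direction $D\in\{L,R\}$''. We use the
standard fact that no decidable set of machines contains all those that accept
and none of those that reject~\cite{rogers}. (Otherwise, by the recursion
theorem, some machine would test itself for membership, rejecting if it belongs
to the set and accepting if not.)

\begin{proof}[of Theorem~\ref{thm:word}]
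It suffices to compute, from a machine $M$, a triangular system that has no
separating semigroup if $M$ accepts, and has a finite one if $M$ rejects.

The alphabet has two parts. The \emph{cell letters} are the tape symbols and an
end marker $\#$. The \emph{head letters} are $f$ and all $q_L$, $q_R$ and
$\langle q,a\rangle$, for states $q$ and cell letters $a$. Put
$s=\langle q_0,\#\rangle$. For all such $q$ and $a$, take the rewriting rules
\begin{align*}
&\text{(i)}   && q_R\,a\to\langle q,a\rangle,\qquad
                 a\,q_L\to\langle q,a\rangle;\\
&\text{(ii)}  && \langle q,a\rangle\to
   \begin{cases}
     \langle q,\sqcup\rangle\,\# & \text{if } a=\#,\\
     b\,p_R & \text{if } \delta(q,a)=(p,b,R),\\
     p_L\,b & \text{if } \delta(q,a)=(p,b,L),\\
     f\,a   & \text{if } \delta(q,a)=\textit{accept};
   \end{cases}\\
&\text{(iii)} && a\,f\to f,\qquad f\,a\to f.
\end{align*}
Each rule has two letters on one side and one on the other. Read as equations,
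the rules therefore form a triangular system. Rewriting from $s$ follows the run
of $M$: the word $u\langle q,a\rangle v\#$ represents the tape $uav$, followed
by blanks, with $a$ scanned in state $q$.

If $M$ accepts, then $s$ rewrites to a word consisting of $f$ and cell letters,
and then to $f$ by (iii). So the equations force $\bar s=\bar f$, and there is
no separating semigroup.

If $M$ rejects, then $s$ rewrites to a word $z=u\langle q,a\rangle v\#$ to which
no rule applies. Let $K$ be the set of words that rewrite to $z$ in zero or more
steps. The rules preserve the number of head letters and never remove $f$. So
each word of $K$ has exactly one head letter, which is not $f$. In particular,
$s\in K$ and $f\notin K$. We need two more properties of $K$.
\begin{itemize}
\item \emph{If $w$ rewrites to $w'$ in one step, then $w\in K$ iff $w'\in K$.}
  The ``if'' part is clear. If $w\in K$, then $w\neq z$, and the head letter of
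  $w$ permits at most one step. So the derivation of $z$ from $w$ passes through
  $w'$.
\item \emph{Words of $K$ have length at most $N=|z|+1$.} A derivation of $z$
  does not use (iii). A step (i) shortens the word by one letter. Unless it is
  the last step, it is followed by a step (ii), and every step (ii) lengthens
  the word by one letter.
\end{itemize}
Now take the non-empty words modulo the congruence generated by the rules and by
all equations between two words longer than $N$. This semigroup is finite and
satisfies the equations of the system. By the first property, applying a rule in
either direction to a word of $K$ gives a word of $K$. By the second, none of
the added equations applies to a word of $K$. Hence the class of $s$ lies within
$K$ and does not contain $f$, so the semigroup is separating. \qed
\end{proof}

\end{document}
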